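\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lb}{\mathcal{L}_b}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadlag}{c\`adl\`ag}
\DeclareMathOperator*{\esssup}{ess\,sup}
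\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[The exact condition for a value in Dynkin games]{The exact condition on jumps for a value in Dynkin games with partial and asymmetric information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study zero-sum Dynkin games in continuous time, with ordered \cadlag\ payoffs, in which the two players observe arbitrary filtrations. De Angelis, Merkulov and Palczewski proved that a value exists in randomised stopping times when the predictable jumps of one payoff process have a prescribed sign. We replace their hypothesis by a condition which links the jumps to the information of the players. For every pair of filtrations and every specification of the predictable jumps, the condition is necessary and sufficient for all games with those jumps to have a value. We also find the exact condition for each player to have an optimal strategy. As a consequence, a value exists for all ordered \cadlag\ payoffs if and only if information is symmetric, while under independent observations only common fixed times of discontinuity can destroy it.
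\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which jumps of the payoff processes are compatible with the existence of a value in a zero-sum Dynkin game with a given information structure. Player 1 pays $f_t$ to player 2 if she is the first to stop, at time $t$. She pays $g_t$ if player 2 stops first, and $h_t$ if they stop together. We assume $f\ge h\ge g$. Each player has her own filtration and may randomise.

Two general existence theorems are available, and neither contains the other. With a common filtration the jumps of $f$ and $g$ may be arbitrary (Lepeltier and Maingueneau \cite{LM}). With arbitrary filtrations a value exists if $f$ and $g$ are sums of a regular process and a piecewise-constant process of integrable variation with no terminal jump, provided that the latter is non-increasing for $f$ or non-decreasing for $g$ (De Angelis, Merkulov and Palczewski \cite[Theorem 2.4]{DMP}). An example in \cite[Section 6.3]{DMP} shows that this monotonicity cannot simply be omitted.

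We find the exact boundary. Call a time \emph{critical} for a player if she can predict it and, just before it, she gives positive probability to a predictable jump of her own stopping payoff in the unfavourable direction. She may then wish to stop at the last moment before this time. Our condition (C) concerns only the event on which critical times of the two players coincide. It requires that both players recognise this event when it occurs and that, on this event, neither of them fears an unfavourable jump outside it.

If (C) holds, the game has a value. If (C) fails, there is a game with the \emph{same filtrations and the same predictable jumps} which has no value (Theorem \ref{thm:value}). Hence every sufficient condition that depends only on the filtrations and the predictable jumps implies (C). In the same sense, a player has an optimal strategy exactly when she has no critical time (Theorem \ref{thm:optimal}). The integrability assumption of \cite{DMP} can also be weakened to class (D). We keep the ordering of the payoffs, without which a value need not exist \cite[Section 6.1]{DMP}.

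The proof in \cite{DMP} smooths the strategies of one player, who is chosen once for the whole game. Under (C) there need be no suitable choice. We instead allow both players to stop `just before' a predictable time. The lower value is then attained by such a relaxed strategy of the minimiser, and the upper value by one of the maximiser. The two values agree if these strategies can be chosen so that they never stop just before the same time, and we show that (C) makes this possible.

\subsection{Literature review}
For games with full information, randomisation was used by Touzi and Vieille \cite{TV} and by Laraki and Solan \cite{LS} to dispense with the ordering of the payoffs. Markovian games with asymmetric information were studied by Gr\"un \cite{Grun}, by Gensbittel and Gr\"un \cite{GG}, by De Angelis, Ekstr\"om and Glover \cite{DEG} and, recently, by De Angelis, Hobson and Palczewski \cite{DHP}. The work closest to ours is \cite{DMP}, whose framework we adopt. De Angelis, Palczewski and Smith \cite{DPS} characterise saddle points by martingale conditions. They do not address existence, but they recall the hypotheses of \cite{DMP} for a saddle point as inequalities between predictable projections and left limits.

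The min-max approach to these games comes from \cite{TV,DMP}. Our relaxed strategies are randomised versions of Bismut's quasi-stopping times \cite{B79}, which he also applied to a game with a single filtration. Their compactness is known, see Pennanen and Perkki\"o \cite[Section 3]{PP}. Lemma \ref{lem:weight} uses the idea behind De Meyer's dual game \cite{DeM}, and Section \ref{sec:C2} develops the mechanism of the example in \cite[Section 6.3]{DMP}.

\subsection{Structure of the paper}
Section \ref{sec:setting} contains the model and the two main theorems, which are applied to several information structures in Section \ref{sec:examples}. Relaxed strategies are introduced in Section \ref{sec:reform}. Sufficiency of our conditions is proved in Section \ref{sec:existence}, and necessity in Section \ref{sec:counter}.

\section{Problem setting and main results}\label{sec:setting}

Let $(\Omega,\cF,\PP)$ be a complete probability space and $T\in(0,\infty)$. An infinite horizon is covered by mapping $[0,\infty]$ onto $[0,1]$. Player $i\in\{1,2\}$ observes a filtration $(\cF^i_t)$ which satisfies the usual conditions. No decision is taken at time $T$, so we may and do set $\cF^i_t=\cF$ for $t\ge T$. The pooled information is $\cG_t=\bigcap_{u>t}(\cF^1_u\vee\cF^2_u)$. Relations between random variables or events hold almost surely. We use standard facts from the general theory of processes \cite{DM}.

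Let $\Lb$ be the space of measurable \cadlag\ processes $X$ with $\E[\sup_{t\le T}|X_t|]<\infty$. A \emph{game} is a triple $\Gamma=(f,g,h)$ such that
\[
f,g\in\Lb,\qquad h\text{ is measurable},\qquad f_t\ge h_t\ge g_t\quad\text{for all }t\in[0,T].
\]
No adaptedness is required. If player 1 (the minimiser) stops at $s$ and player 2 (the maximiser) at $t$, the payoff is
\[
\cP(s,t)=f_s\one_{\{s<t\}}+g_t\one_{\{t<s\}}+h_s\one_{\{s=t\}}.
\]
The set $\cA^i$ of \emph{strategies} of player $i$ consists of the $(\cF^i_t)$-adapted, non-decreasing \cadlag\ processes $\xi$ with $\xi_{0-}=0$ and $\xi_T=1$. We identify $\xi$ with a random probability measure on $[0,T]$. It generates the randomised stopping time $\inf\{t:\xi_t>Z\}$, where $Z$ is an independent uniform variable on an extension of the space. With independent variables $Z$ for the two players, the expected payoff is (cf.\ \cite[Proposition 4.4]{DMP})
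\[
N(\xi,\zeta)=\E[\cP(\xi,\zeta)],\qquad \cP(\xi,\zeta):=\iint\cP(s,t)\,d\xi_s\,d\zeta_t .
\]
The lower and upper values are
\[
V_*=\sup_{\zeta\in\cA^2}\inf_{\xi\in\cA^1}N(\xi,\zeta),\qquad V^*=\inf_{\xi\in\cA^1}\sup_{\zeta\in\cA^2}N(\xi,\zeta).
\]
The game \emph{has a value} if $V_*=V^*$. We call $\xi\in\cA^1$ \emph{optimal} if $\sup_\zeta N(\xi,\zeta)=V_*$, and $\zeta\in\cA^2$ optimal if $\inf_\xi N(\xi,\zeta)=V^*$. If one player has an optimal strategy, the game has a value. A saddle point is the same as a pair of optimal strategies. Exchanging the players and replacing $(f,g,h)$ by $(-g,-f,-h)$ gives another game, and this is what we mean by \emph{symmetry}.

All predictable times take values in $(0,T]\cup\{\infty\}$, and `$i$-predictable' refers to $(\cF^i_t)$. We write $\Delta X_t=X_t-X_{t-}$ and $\Delta X_\infty=0$. The \emph{predictable jumps} of the game at a $(\cG_t)$-predictable time $\rho$ are
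\[
\alpha(\rho)=\E[\Delta f_\rho\,|\,\cG_{\rho-}],\qquad \beta(\rho)=\E[\Delta g_\rho\,|\,\cG_{\rho-}].
\]

\begin{definition}
Two games, with the same filtrations, are \emph{equivalent} if they have the same predictable jumps at every $(\cG_t)$-predictable time. In the language of \cite{DMP}, the differences $f'-f$ and $g'-g$ are regular with respect to $(\cG_t)$.
\end{definition}

\begin{definition}
A $1$-predictable time $\rho$ is \emph{critical for player 1} if
\[
\PP\big(\alpha(\rho)>0\,\big|\,\cF^1_{\rho-}\big)>0\quad\text{on }\{\rho\le T\}.
\]
A $2$-predictable time $\rho$ is \emph{critical for player 2} if $\PP(\beta(\rho)<0\,|\,\cF^2_{\rho-})>0$ on $\{\rho\le T\}$. A time is \emph{non-trivial} if $\PP(\rho\le T)>0$.
\end{definition}

Whenever a $1$-predictable time $\rho_1$ and a $2$-predictable time $\rho_2$ are given, we write
\[
I_i=\{\rho_i\le T\},\quad M=\{\rho_1=\rho_2\le T\},\quad \cH^i=\cF^i_{\rho_i-},\quad \alpha=\alpha(\rho_1),\quad\beta=\beta(\rho_2).
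\]

\begin{definition}
A game satisfies \emph{condition} (C) if, for all $\rho_1$ critical for player 1 and $\rho_2$ critical for player 2,
\begin{itemize}
\item[(C1)] $M\in\cF^1_{\rho_1}\cap\cF^2_{\rho_2}$;
\item[(C2)] $\PP(\{\alpha>0\}\setminus M\,|\,\cH^1)=0$ and $\PP(\{\beta<0\}\setminus M\,|\,\cH^2)=0$ on $M$.
\end{itemize}
\end{definition}

Equivalent games have the same critical times, and either all of them satisfy (C) or none does. We can now state our main results.

\begin{theorem}\label{thm:value}
A game $\Gamma$ satisfies \textup{(C)} if and only if every game equivalent to $\Gamma$ has a value. In particular, every game that satisfies \textup{(C)} has a value.
\end{theorem}

\begin{theorem}\label{thm:optimal}
Player $i$ has an optimal strategy in every game equivalent to $\Gamma$ if and only if she has no non-trivial critical time. Hence every game equivalent to $\Gamma$ has a saddle point if and only if neither player has a non-trivial critical time.
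\end{theorem}

A particular game may violate (C) and still have a value, for instance because it is optimal to stop before any jump occurs. This is why necessity refers to the whole equivalence class.

\begin{remark}\label{rem:D}
Let $(\cF_t)$ satisfy the usual conditions, with $\cF_t\supseteq\cG_t$ for $t<T$. Both theorems remain true if `game' means an ordered triple of $(\cF_t)$-optional processes with $f,g$ \cadlag\ and of class (D). Indeed, the optional projection of a game in our sense is such a triple, and it has the same $N$, $\alpha$ and $\beta$ \cite[VI.47, VI.57]{DM}. Conversely, given such a triple, there is a martingale $m\ge1+|f|+|g|$ on $[0,T]$, see \cite[Section 5]{PP}. Then $(m_T/m_t)(f_t,g_t,h_t)$ is a game in our sense whose optional projection is $(f,g,h)$. Representations of this kind go back to \cite{B78}.
\end{remark}

\begin{remark}\label{rem:restrict}
If $\rho$ is $i$-predictable and $A\in\cF^i_{\rho-}$, the \emph{restriction} $\rho_A$, equal to $\rho$ on $A$ and to $\infty$ elsewhere, is $i$-predictable. On $\{\rho_A\le T\}$, conditional expectations given $\cF^i_{\rho-}$, $\cF^i_\rho$ or $\cG_{\rho-}$ do not change when $\rho$ is replaced by $\rho_A$. Thus restrictions of critical times are critical. Moreover, the events $\{\rho_1<\rho_2\}$, $\{\rho_2<\rho_1\}$ and $M$ belong to both $\cG_{\rho_1-}$ and $\cG_{\rho_2-}$, and conditional expectations given these two $\sigma$-algebras agree on $M$. We use these facts without further comment.
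\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Game with one-sided or unforeseen jumps}
Under the hypotheses of \cite[Theorem 2.4]{DMP} we have $\alpha(\rho)\le0$ for all $\rho$, or $\beta(\rho)\ge0$ for all $\rho$. Under its hypotheses for a saddle point we have both. So that theorem follows from Theorem \ref{thm:optimal}, with no need for a decomposition of $f$ and $g$ or for a special assumption at $T$.

The sign of a jump is irrelevant if the player concerned cannot foresee it. Suppose that $f$ is continuous except at a time $\vartheta$ which has a continuous law and is independent of $\cF^1_{T-}$. Every $1$-predictable time is $\cF^1_{T-}$-measurable, so it avoids $\vartheta$. The game therefore has a value and player 1 has an optimal strategy. This holds even if player 2 knows $\vartheta$ from the start, $f$ jumps up at $\vartheta$ and $g$ jumps down.

\subsection{Game with symmetric information}
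The conclusion of \cite{LM} turns out to characterise symmetric information.

\begin{corollary}
Every game has a value if and only if $\cF^1_t=\cF^2_t$ for all $t<T$.
\end{corollary}
\begin{proof}
If the filtrations agree, then $M\in\cH^1\cap\cH^2$ and (C) holds. Conversely, suppose that every game has a value. Let $A\in\cF^1_t$ and $t<r<T$, and consider $f=-g=\one_{[r,T]}$, $h=0$. The times $\rho_1=r_A$ and $\rho_2=r$ are critical and $M=A$. By (C2), $\PP(A^c|\cF^2_{r-})=0$ on $A$, so $A\in\cF^2_{r-}$. Letting $r\downarrow t$ gives $A\in\cF^2_t$. The other inclusion follows by symmetry.
\end{proof}

\subsection{Game with independent observations}
When the players observe independent processes, jumps at random times can be unrestricted.

\begin{corollary}
Let $\cF^1_{T-}$ and $\cF^2_{T-}$ be independent. If there is no $t\in(0,T]$ with both $\PP(\Delta f_t>0)>0$ and $\PP(\Delta g_t<0)>0$, then the game has a value.
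\end{corollary}
\begin{proof}
Critical times $\rho_1,\rho_2$ are independent, so $\PP(M)=\sum_{t\le T}\PP(\rho_1=t)\PP(\rho_2=t)$. If $\PP(\rho_1=t)>0$, criticality gives $\PP(\Delta f_t>0)>0$, and similarly for $\rho_2$. Thus $\PP(M)=0$ and (C) holds.
\end{proof}

\subsection{Game with partially observed scenarios}
Consider the model of \cite[Section 3.1]{DMP} with deterministic payoffs $f^{ij},g^{ij},h^{ij}$. The scenario $(i,j)$ has probability $\pi_{ij}$, player 1 learns $i$ and player 2 learns $j$. Say that row $i$ is \emph{exposed} at $t$ if $\pi_{ij}\Delta f^{ij}_t>0$ for some $j$, and that column $j$ is exposed at $t$ if $\pi_{ij}\Delta g^{ij}_t<0$ for some $i$. A critical time assigns to each row (respectively column) either $\infty$ or a date at which it is exposed. So (C) says that, whenever $\pi_{ij}>0$ and both row $i$ and column $j$ are exposed at $t$:
\begin{itemize}
\item if $t<T$, then $\pi_{ij}$ is the only positive entry in its row and in its column;
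\item if $t=T$, then $(i,j)$ is the only entry of its row with $\pi\Delta f_T>0$, and the only entry of its column with $\pi\Delta g_T<0$.
\end{itemize}
In particular, the value can fail even if there is no scenario in which both $f$ and $g$ jump.

\section{Reformulation as a game on the split interval}\label{sec:reform}

Let $\bS$ be the disjoint union of $[0,T]$ and the set of \emph{left points} $t-$, $t\in(0,T]$. We order it so that $t-$ immediately precedes $t$. A \cadlag\ function extends to $\bS$ through its left limits.

A \emph{relaxed strategy} of player $i$ is a random probability measure on $\bS$ of the form
\[
\mu=\mu|_{[0,T]}+\sum_ta_t\,\delta_{t-}.
\]
Here $\mu|_{[0,T]}$ has an $(\cF^i_t)$-adapted distribution function, and $a\ge0$ is an $(\cF^i_t)$-predictable process which vanishes outside the graphs of countably many $i$-predictable times. We denote the convex set of relaxed strategies by $\cR^i\supseteq\cA^i$. For $X\in\Lb$ we put $\langle X,\mu\rangle=\E\int_\bS X\,d\mu$.

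The next result is a version of the compactness and density statements in \cite[Section 3]{PP}. We include a proof in the form needed here.

\begin{proposition}\label{prop:compact}
\textup{(a)} For $\mu\in\cR^i$, $X\in\Lb$ and $\eps>0$ there is $\xi\in\cA^i$ with $|\langle X,\xi\rangle-\langle X,\mu\rangle|<\eps$.

\textup{(b)} Every net $(\xi^\iota)$ in $\cA^i$ has a subnet along which $\langle X,\xi^\iota\rangle\to\langle X,\mu\rangle$ for some $\mu\in\cR^i$ and all $X\in\Lb$.
\end{proposition}
\begin{proof}
(a) Write the left part of $\mu$ as $\sum_ka_k\delta_{\rho_k-}$. Here the $\rho_k$ are predictable with disjoint graphs, and $a_k$ is $\cF^i_{\rho_k-}$-measurable and vanishes on $\{\rho_k=\infty\}$. Let $(\rho_k^n)_n$ announce $\rho_k$. Then $a^n_k:=\E[a_k|\cF^i_{\rho^n_k}]\to a_k$. Fix $K$ and set
\[
m^n=\mu|_{[0,T]}+\sum_{k\le K}a_k^n\delta_{\rho^n_k\wedge T},\qquad \xi^n_t=m^n([0,t])\wedge1\ \ (t<T),\qquad\xi^n_T=1.
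\]
Then $\xi^n\in\cA^i$, and the total variation of $\xi^n-m^n$ is $|m^n([0,T])-1|$, which tends to $\sum_{k>K}a_k$. By the reverse Fatou lemma,
\[
\limsup_n|\langle X,\xi^n\rangle-\langle X,\mu\rangle|\le2\,\E\Big[\sup_t|X_t|\sum_{k>K}a_k\Big],
\]
which is small for large $K$.

(b) Put $\xi^\iota_t=1$ for $t>T$. By the theorems of Banach--Alaoglu and Tychonoff we may pass to a subnet along which $\xi^\iota_{\theta-}\to\Phi(\theta)$ in $\sigma(L^\infty,L^1)$ for every random variable $\theta$ with values in $[0,\infty]$. We have $\Phi(\theta)\le\Phi(\theta')$ on $\{\theta\le\theta'\}$. If $\theta$ is a stopping time, then $\Phi(\theta)$ is $\cF^i_{\theta-}$-measurable. Therefore $\xi_t:=\inf\{\Phi(q):q\in\mathbb Q,\ q>t\}$ defines an element of $\cA^i$, and $\xi_{\theta-}\le\Phi(\theta)\le\xi_\theta$ for all $\theta$.

Cover the jumps of $\xi$ in $(0,T]$ by stopping times $\theta_k$ with disjoint graphs and values in $(0,T]\cup\{\infty\}$, each predictable or totally inaccessible. If $\theta_k$ is totally inaccessible, the compensator $\Lambda$ of $\one_{[\theta_k,\infty)}$ is continuous. For any partition $(t_j)$ of $[0,T]$,
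\[
\E[\Phi(\theta_k)\one_{\{\theta_k\le T\}}]=\lim_\iota\E\int_0^T\xi^\iota_{t-}\,d\Lambda_t\le\sum_j\E\big[\xi_{t_j}(\Lambda_{t_j}-\Lambda_{t_{j-1}})\big].
\]
As the mesh tends to zero, the right-hand side tends to $\E\int_0^T\xi_{t-}d\Lambda_t=\E[\xi_{\theta_k-}\one_{\{\theta_k\le T\}}]$. Hence $\Phi(\theta_k)=\xi_{\theta_k-}$.

Let $a$ equal $\Phi(\theta_k)-\xi_{\theta_k-}$ on the graph of each predictable $\theta_k$, and zero elsewhere. Then $a$ is predictable, $0\le a\le\Delta\xi$, and $\Phi(\theta)=\xi_{\theta-}+a_\theta$ for every random $\theta\in[0,T]$. Set $\mu=\xi+\sum_ta_t(\delta_{t-}-\delta_t)\in\cR^i$. For $X=Y\one_{[\theta,T]}$ with $Y\in L^1$,
\[
\langle X,\xi^\iota\rangle=\E[Y(1-\xi^\iota_{\theta-})]\to\E[Y(1-\xi_{\theta-}-a_\theta)]=\langle X,\mu\rangle.
\]
Such processes span a dense subspace of $\Lb$, as one sees by freezing a process between its successive oscillations of size $\eps$. All the functionals have norm one, so the claim follows.
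\end{proof}

\begin{lemma}\label{lem:minmax}
Let $\theta\le T$ be an $(\cF^i_t)$-stopping time and $\cA^i_\theta=\{\xi\in\cA^i:\xi_{\theta-}=0\}$. Let $\mathcal X\subset\Lb$ be convex, with $\inf_{\xi\in\cA^i_\theta}\langle X,\xi\rangle\le0$ for each $X\in\mathcal X$. Then there is $\mu\in\cR^i$, concentrated on $\{s\in\bS:s\ge\theta\}$, such that $\langle X,\mu\rangle\le0$ for all $X\in\mathcal X$.
\end{lemma}
\begin{proof}
Let $X^1,\dots,X^n\in\mathcal X$ and $\eps>0$. The convex set $\{(\langle X^j,\xi\rangle)_{j\le n}:\xi\in\cA^i_\theta\}$ meets $(-\infty,\eps)^n$. Otherwise, separation would give a convex combination $X$ of the $X^j$ with $\langle X,\xi\rangle\ge\eps$ on $\cA^i_\theta$. We obtain a net of strategies indexed by finite subsets of $\mathcal X$ and by $\eps$, to which we apply Proposition \ref{prop:compact}(b). The limit also satisfies $\langle\one_{[\theta,T]},\mu\rangle=1$.
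\end{proof}

We extend the payoff to $\bS\times\bS$ in two ways. Both $\cP^1(s,t)$ and $\cP^2(s,t)$ equal $f_s$ if $s<t$, equal $g_t$ if $t<s$, and equal $h_T$ if $s=t=T$. The remaining ties are settled by
\[
\cP^1(t-,t-)=f_{t-},\quad\cP^2(t-,t-)=g_{t-},\qquad\cP^1(t,t)=g_t,\quad\cP^2(t,t)=f_t .
\]
With these choices, $s\mapsto\cP^1(s,t)$ and $t\mapsto\cP^2(s,t)$ are extensions of \cadlag\ functions. A measure in place of an argument denotes integration. Thus $\cP^1(\cdot,\nu)$ and $\cP^2(\mu,\cdot)$ belong to $\Lb$. Put $N^k(\mu,\nu)=\E[\cP^k(\mu,\nu)]$ and
\[
L(\nu)=\inf_{\mu\in\cR^1}N^1(\mu,\nu),\qquad U(\mu)=\sup_{\nu\in\cR^2}N^2(\mu,\nu).
\]
We have $N^1\le N\le N^2$ on $\cA^1\times\cA^2$. More generally,
\begin{equation}\label{eq:noties}
L(\nu)\le N^1(\mu,\nu)\le N^2(\mu,\nu)\le U(\mu)\quad\text{if $\mu$ and $\nu$ have no common left atom.}
\end{equation}

\begin{proposition}\label{prop:dual}
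For $k=1,2$ we have $U(\mu)=\sup_{\zeta\in\cA^2}N^k(\mu,\zeta)$ and $L(\nu)=\inf_{\xi\in\cA^1}N^k(\xi,\nu)$. Moreover,
\[
V_*=\min_{\mu\in\cR^1}U(\mu),\qquad V^*=\max_{\nu\in\cR^2}L(\nu).
\]
\end{proposition}
\begin{proof}
The formula for $U$ with $k=2$ follows from Proposition \ref{prop:compact}(a). For $\zeta\in\cA^2$ we have $N^1(\mu,\zeta)\le N^2(\mu,\zeta)$. If $\zeta^n\in\cA^2$ is the image of $\zeta$ under $t\mapsto(t+1/n)\wedge T$, then $N^1(\mu,\zeta^n)\to N^2(\mu,\zeta)$ by right-continuity of $g$. This gives the case $k=1$. The formulae for $L$ follow by symmetry.

In particular, $L(\zeta)=\inf_\xi N(\xi,\zeta)$ for $\zeta\in\cA^2$. Hence $V_*=\sup_\zeta L(\zeta)\le\sup_\zeta N^1(\mu,\zeta)=U(\mu)$ for every $\mu\in\cR^1$. Lemma \ref{lem:minmax}, with $\theta=0$ and $\mathcal X=\{\cP^1(\cdot,\zeta)-V_*:\zeta\in\cA^2\}$, gives $\mu$ with $U(\mu)\le V_*$. The formula for $V^*$ is symmetric.
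\end{proof}

\section{Existence of a value and of optimal strategies}\label{sec:existence}

In view of \eqref{eq:noties} and Proposition \ref{prop:dual}, our task is to remove the common left atoms of a minimiser of $U$ and a maximiser of $L$.

\subsection{Technical results}
We first show that left atoms are useful only at critical times.

\begin{lemma}\label{lem:postpone}
There are critical times $(\rho^1_j)_{j\ge1}$ of player 1, with disjoint graphs, which have the following property. Let $K\ge0$ and $\mu\in\cR^1$. Let $\mu'$ be obtained from $\mu$ by moving the atom at $t-$ to $t$ for each $t\notin\{\rho^1_1,\dots,\rho^1_K\}$. Then
\[
U(\mu')\le U(\mu)+\eps_K,\qquad\text{where }\ \eps_K:=\E\Big[\sup_{j>K}|\Delta f_{\rho^1_j}|\Big]\to0\ \text{ as }K\to\infty.
\]
The symmetric statement holds for player 2, with times $(\rho^2_k)_{k\ge1}$.
\end{lemma}
\begin{proof}
Take a maximal family of non-trivial critical times with disjoint graphs. The jumps of $f$ are exhausted by countably many random times, and each member of the family coincides with one of these with positive probability. So the family is countable. We list it as $(\rho^1_j)$, adding trivial times if needed. A \cadlag\ path has only finitely many jumps above any positive size, so $\eps_K\to0$ by dominated convergence.

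Let $\rho$ be a $1$-predictable time whose graph is disjoint from those of all $\rho^1_j$. Its restriction to $\{\PP(\alpha(\rho)>0|\cF^1_{\rho-})>0\}$ is critical, and hence trivial by maximality. Thus $\alpha(\rho)\le0$.

The atoms which are moved sit at the times $\rho^1_j$, $j>K$, and at countably many times of the kind just considered, all with disjoint graphs. Summing over all these times $\rho$, we have for $\zeta\in\cA^2$
\[
N^1(\mu',\zeta)-N^1(\mu,\zeta)\le\sum_\rho\E\big[a_\rho(1-\zeta_{\rho-})\Delta f_\rho\big].
\]
The factor $a_\rho(1-\zeta_{\rho-})$ is non-negative and $\cG_{\rho-}$-measurable, so times of the second kind contribute at most zero. The others contribute at most $\eps_K$, because $\sum_ta_t\le1$. Proposition \ref{prop:dual} concludes the proof.
\end{proof}

\begin{lemma}\label{lem:trace}
Assume that \textup{(C2)} holds for all pairs of critical times. Then, for each such pair, the $\sigma$-algebras $\cH^1$, $\cH^2$, $\cG_{\rho_1-}$ and $\cG_{\rho_2-}$ have the same trace on $M$.
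\end{lemma}
\begin{proof}
Let $A\in\cH^2$ and $q=\PP(\{\alpha>0\}\cap M\cap A\,|\,\cH^1)$. Condition (C2) for the pair $(\rho_1,(\rho_2)_A)$ gives $q=\PP(\alpha>0|\cH^1)>0$ on $M\cap A$. For the pair $(\rho_1,(\rho_2)_{A^c})$ it gives $q=0$ on $M\setminus A$. Hence $M\cap A=M\cap\{q>0\}$. By symmetry, $\cH^1$ and $\cH^2$ have the same trace on $M$. The trace of $\cG_{\rho_i-}$ is generated by the sets $M\cap(A_1\cap\{s<\rho_1\})\cap(A_2\cap\{s<\rho_2\})$ with $A_1\in\cF^1_s$ and $A_2\in\cF^2_s$. These belong to the common trace.
\end{proof}

\subsection{Removal of common left atoms}
Under (C), the play after a common critical time is a game of its own, and just before that time the players assess it in the same way. At least one of them is then willing to enter it.

\begin{proposition}\label{prop:remove}
Assume \textup{(C)} and let $\rho_1,\rho_2$ be critical. There is a partition $M=M^1\cup M^2$ with the following property. For each $\mu\in\cR^1$ there is $\mu'\in\cR^1$ such that $U(\mu')\le U(\mu)$ and, with $D=M^1\cap\{\mu(\{\rho_1-\})>0\}$,
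\begin{itemize}
\item on $D$, the measure $\mu'$ has no atom at $\rho_1-$ and agrees with $\mu$ before $\rho_1-$;
\item off $D$, every left atom of $\mu'$ is a left atom of $\mu$.
\end{itemize}
The symmetric statement holds for player 2, with $M^2$ in place of $M^1$ and with $L(\nu')\ge L(\nu)$.
\end{proposition}
\begin{proof}
We may assume $\PP(M)>0$. Let $\theta=\rho_1$ on $M$ and $\theta=T$ elsewhere, and let $\cH$ be the common trace from Lemma \ref{lem:trace}. By (C1), $\theta$ is a stopping time for both players and $\cH\subset\cF^1_\theta\cap\cF^2_\theta$. On $M$ define
\[
W_*=\esssup_{\zeta\in\cA^2_\theta}\essinf_{\xi\in\cA^1_\theta}\E[\cP(\xi,\zeta)|\cH],\qquad
W^*=\essinf_{\xi\in\cA^1_\theta}\esssup_{\zeta\in\cA^2_\theta}\E[\cP(\xi,\zeta)|\cH],
\]
where conditional expectations are taken under $\PP(\,\cdot\,|M)$. Set
\[
M^1=M\cap\{W_*\le\E[f_{\theta-}|\cH]\},\qquad M^2=M\setminus M^1 .
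\]
Since $W^*\ge W_*$ and $f\ge g$, we have $W^*\ge\E[g_{\theta-}|\cH]$ on $M^2$. The two statements are therefore symmetric, and we prove the first.

Choose $A\in\cH^1$ with $A\subset I_1$ and $A\cap M=M^1$. By (C2) we may intersect $A$ with the event $\{\PP(\{\alpha>0\}\setminus M|\cH^1)=0\}$, so that
\begin{equation}\label{eq:offM}
\alpha\le0\quad\text{on }A\setminus M.
\end{equation}
Put $z=\one_A\,\mu(\{\rho_1-\})$, which is $\cH^1$-measurable. For $\zeta\in\cA^2$ let
\[
X^\zeta_s=z\one_M\int_{[\theta,T]}\big(\cP^1(s,t)-f_{\theta-}\big)\,d\zeta_t .
\]
These processes form a convex subset of $\Lb$. The restriction of $\zeta$ to $[\theta,T]$ is $v\zeta^c$, where $v=1-\zeta_{\theta-}$ and $\zeta^c\in\cA^2_\theta$ (take $\zeta^c=\delta_T$ on $\{v=0\}$). On $M$, both $z$ and $v$ are $\cH$-measurable. Elements of $\cA^1_\theta$ can be pasted along events of $\cH$, so the family $\{\E[\cP(\xi,\zeta^c)|\cH]:\xi\in\cA^1_\theta\}$ is downward directed. As $\cP^1\le\cP$ on $[0,T]^2$, it follows that
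\[
\inf_{\xi\in\cA^1_\theta}\langle X^\zeta,\xi\rangle\le\E\Big[z\one_Mv\big(W_*-\E[f_{\theta-}|\cH]\big)\Big]\le0.
\]
Lemma \ref{lem:minmax} gives $\mu^c\in\cR^1$, concentrated on $\{s\ge\theta\}$, with $\langle X^\zeta,\mu^c\rangle\le0$ for all $\zeta\in\cA^2$. Define
\[
\mu'=\mu+z\big(\one_{M^c}\delta_{\rho_1}+\one_M\mu^c-\delta_{\rho_1-}\big).
\]
This is a relaxed strategy because $M\in\cF^1_{\rho_1}$, and its left atoms are as claimed. For $\zeta\in\cA^2$,
\[
N^1(\mu',\zeta)-N^1(\mu,\zeta)\le\E\big[z\one_{M^c}(1-\zeta_{\rho_1-})\Delta f_{\rho_1}\big]+\langle X^\zeta,\mu^c\rangle\le0,
\]
where for the first term we condition on $\cG_{\rho_1-}$ and use \eqref{eq:offM}. Hence $U(\mu')\le U(\mu)$.
\end{proof}

\subsection{Sufficiency in Theorems \ref{thm:value} and \ref{thm:optimal}}
Both conditions are shared by equivalent games, so it is enough to consider $\Gamma$ itself. By Proposition \ref{prop:dual} there are $\mu\in\cR^1$ and $\nu\in\cR^2$ with $U(\mu)=V_*$ and $L(\nu)=V^*$.

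Suppose that player 1 has no non-trivial critical time. Lemma \ref{lem:postpone} with $K=0$ gives $\xi\in\cA^1$ with $\sup_\zeta N(\xi,\zeta)=U(\xi)\le V_*$. So $\xi$ is optimal. Player 2 is treated by symmetry.

Now assume (C) and fix $K$. For $j,k\le K$, let $M^1_{jk}\cup M^2_{jk}$ be the partition that Proposition \ref{prop:remove} assigns to $(\rho^1_j,\rho^2_k)$. A \emph{sweep} consists in applying that proposition to $\mu$ for each of these $K^2$ pairs in turn. Call the time $\rho^1_j(\omega)$, $j\le K$, \emph{active} if $\omega\in\bigcup_{k\le K}M^1_{jk}$ and the current strategy has an atom at $\rho^1_j(\omega)-$.

For a given $\omega$, a step of a sweep can create left atoms only strictly after an active time. Hence each sweep removes the earliest active time, and no active time at or before it appears again. After $K$ sweeps no active time is left. We treat $\nu$ in the same way, using the sets $M^2_{jk}$. Then we apply Lemma \ref{lem:postpone} to both strategies and call the results $\mu_K$ and $\nu_K$.

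A common left atom of $\mu_K$ and $\nu_K$ would have to lie at a time $\rho^1_j=\rho^2_k$ with $j,k\le K$. But $\mu_K$ has no such atom on $M^1_{jk}$, and $\nu_K$ has none on $M^2_{jk}$. By \eqref{eq:noties},
\[
V^*-\eps'_K\le L(\nu_K)\le U(\mu_K)\le V_*+\eps_K,
\]
where $\eps'_K\to0$ is the analogue of $\eps_K$ for player 2. Letting $K\to\infty$ gives $V^*=V_*$.\qed

\section{Counterexamples: necessity of the conditions}\label{sec:counter}

In this section the filtrations and the predictable jumps are given, and we must build a counterexample without changing them. We first reduce the problem to a game in which each player has at most three actions. We then treat the failure of (C2), the failure of (C1), and optimal strategies.

We call $s\in(0,T)$ a \emph{continuity time} if $\Delta f_s=\Delta g_s=0$ almost surely. All but countably many $s$ have this property.

\subsection{Reduction to games with finitely many actions}
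A \emph{menu} for player $i$ is a non-empty finite set $S$ of $i$-predictable times. Let $\cR^i(S)$ be the set of relaxed strategies concentrated on $\{T\}\cup\{\rho-,\rho:\rho\in S,\ \rho\le T\}$. A game has a \emph{gap on $(S_1,S_2)$} if there are $\mu\in\cR^1(S_1)$ and $\nu\in\cR^2(S_2)$ such that
\begin{equation}\label{eq:gap}
\sup_{\nu'\in\cR^2(S_2)}N^2(\mu,\nu')<\inf_{\mu'\in\cR^1(S_1)}N^1(\mu',\nu).
\end{equation}

\begin{lemma}\label{lem:penal}
If a game has a gap on some pair of menus, then some equivalent game has no value.
\end{lemma}
\begin{proof}
Mixing $\mu$ and $\nu$ with a small multiple of $\delta_T$ preserves \eqref{eq:gap}. So we may assume that both give mass at least $\eps>0$ to $T$. Let $k^i_t=1\wedge\min_{\rho\in S_i}|t-\rho|$. Consider the equivalent games $(f+nk^1,g-nk^2,h)$, and mark their functionals with the index $n$. With $X=k^1\one_{[0,T)}\in\Lb$ we have
\[
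N^1_n(\xi,\nu)\ge N^1(\xi,\nu)+n\eps\langle X,\xi\rangle,\qquad\xi\in\cA^1.
\]
The sequence $L_n(\nu)$ is non-decreasing and bounded above by $N^1(\delta_T,\nu)$. Choose $\xi^n\in\cA^1$ with $N^1_n(\xi^n,\nu)\le L_n(\nu)+1/n$. Then $\langle X,\xi^n\rangle\to0$. A limit point $\mu'$ given by Proposition \ref{prop:compact}(b) satisfies $\langle X,\mu'\rangle=0$, that is, $\mu'\in\cR^1(S_1)$. It also satisfies $N^1(\mu',\nu)\le\lim_nL_n(\nu)$.

So $\lim_nL_n(\nu)$ is at least the right-hand side of \eqref{eq:gap}. By symmetry, $\lim_nU_n(\mu)$ is at most the left-hand side. For large $n$ we have $U_n(\mu)<L_n(\nu)$, and by Proposition \ref{prop:dual} the $n$-th game has no value.
\end{proof}

The next lemma shows that an additional early opportunity to stop can imitate a change of measure. For a bounded random variable $w\ge0$ and $c\in\Lb$ we write $w\Gamma=(wf,wg,wh)$ and $\Gamma+c=(f+c,g+c,h+c)$.

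\begin{lemma}\label{lem:weight}
Let $s$ be a continuity time of $\Gamma$, and let $w\in[0,1]$ be $\cF^1_s$-measurable. Suppose that $w\Gamma$ has a gap on $(S_1,S_2)$ and that all times in these menus exceed $s$. Then there is a continuous $c\in\Lb$ such that $\Gamma+c$ has a gap on $(S_1\cup\{s\},S_2)$. The symmetric statement holds for player 2.
\end{lemma}
\begin{proof}
Let $\mu,\nu$ satisfy \eqref{eq:gap} in $w\Gamma$. With payoffs computed in $\Gamma$, put
\[
Y=\essinf_{\mu'\in\cR^1(S_1)}\E[\cP^1(\mu',\nu)\,|\,\cF^1_s].
\]
Elements of $\cR^1(S_1)$ can be pasted along events of $\cF^1_s$, so this family is downward directed. The gap therefore reads $\sup_{\nu'}\E[w\cP^2(\mu,\nu')]<\E[wY]$.

Let $\theta>s$ be the minimum of $T$ and of the times in $S_1\cup S_2$, and set
\[
c_t=(Y-f_s)\Big(1\wedge\frac{(\theta-t)^+}{\theta-s}\Big).
\]
In $\Gamma+c$ the payoffs on the old menus are unchanged, and player 1 pays $Y$ if she stops at $s-$ or at $s$. An element of $\cR^1(S_1\cup\{s\})$ gives these two points a total mass $1-p$ which is $\cF^1_s$-measurable, and its remaining part is $p\mu'$ with $\mu'\in\cR^1(S_1)$. Against $\nu$ it yields at least $\E[Y]$. On the other hand, in $\Gamma+c$,
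\[
\sup_{\nu'\in\cR^2(S_2)}N^2\big((1-w)\delta_s+w\mu,\nu'\big)<\E[(1-w)Y]+\E[wY]=\E[Y].\qedhere
\]
\end{proof}

We use such a change of measure to turn a jump that is unfavourable with positive probability into one that is unfavourable on average.

\begin{lemma}\label{lem:witness}
Let $\{i,j\}=\{1,2\}$, let $\rho$ be $i$-predictable, $Y\in L^1$ and $r\ge0$. Let $E\subset\{r<\rho\le T\}$ be an event of positive probability on which $\PP\big(\E[Y|\cG_{\rho-}]>0\,\big|\,\cF^i_{\rho-}\big)>0$. Then there are a continuity time $s>r$ and $B\in\cF^j_s$ such that
\[
\PP\big(E\cap\{\rho>s\}\cap\{\E[\one_BY|\cF^i_{\rho-}]>0\}\big)>0 .
\]
For small $\eps>0$ the same holds with $\one_B\vee\eps$ in place of $\one_B$.
\end{lemma}
\begin{proof}
Consider the essential union of the events $\{\rho>s\}\cap\{\E[\one_BY|\cF^i_{\rho-}]>0\}$ over $s\in[0,T)$ and $B\in\cF^j_s$. Let $A\in\cF^i_{\rho-}$ be its complement in $\{\rho\le T\}$. Then $\E[\one_{A\cap C}Y]\le0$ for all sets
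\[
C=B'\cap B\cap\{s<\rho\le s'\},\qquad B'\in\cF^i_s,\quad B\in\cF^j_s,\quad0\le s<s'\le T.
\]
Finite disjoint unions of these sets form an algebra which generates the trace of $\cG_{\rho-}$ on $\{\rho\le T\}$. By the monotone class theorem, $\E[Y|\cG_{\rho-}]\le0$ on $A$. Hence $\PP(A\cap E)=0$, and the required inequality holds for some pair $(s_0,B)$. It persists if $s_0$ is replaced by a continuity time slightly larger than $s_0\vee r$. The last claim follows by letting $\eps\downarrow0$.
\end{proof}

We also need an elementary majorant. Let $X\in\Lb$ be non-negative, and let $\rho$ be a random time in $(0,T]\cup\{\infty\}$ with $X_{\rho-}=X_\rho=0$ on $\{\rho\le T\}$. Define
\[
k_t(X,\rho)=\int_1^2\sup\big\{X_u:u\in[0,T],\ |u-\rho|\le v|t-\rho|\big\}\,dv\quad\text{on }\{\rho\le T\},
\]
and $k_t(X,\rho)=\sup_uX_u$ elsewhere. Then $k(X,\rho)$ is a continuous element of $\Lb$ which dominates $X$ and vanishes at $\rho$.

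\begin{lemma}\label{lem:realise}
Let $\rho_i$ be $i$-predictable, $i=1,2$. Let $\phi,\gamma,F,G,W\in L^1$ satisfy $\E[\phi|\cG_{\rho_1-}]=\alpha$, $\E[\gamma|\cG_{\rho_2-}]=\beta$ and
\[
F\ge G\ \text{ and }\ F-\phi\ge G-\gamma\ \text{ on }M,\qquad F\ge W\text{ on }\{\rho_1=T\},\qquad G\le W\text{ on }\{\rho_2=T\}.
\]
Then there is an equivalent game $(f',g',h')$ with
\[
(f'_{\rho_1-},f'_{\rho_1})=(F-\phi,F)\text{ on }I_1,\qquad(g'_{\rho_2-},g'_{\rho_2})=(G-\gamma,G)\text{ on }I_2,\qquad h'_T=W.
\]
Moreover, $f'-f$ is continuous except at $\rho_1$, and $g'-g$ is continuous except at $\rho_2$.
\end{lemma}
\begin{proof}
On $I_1$ let $\bar f=f+(F-\phi-f_{\rho_1-})+(\phi-\Delta f_{\rho_1})\one_{[\rho_1,T]}$, and let $\bar f=f$ elsewhere. Define $\bar g$ analogously. These processes take the required values and have the same predictable jumps as $f$ and $g$. It remains to restore the order.

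By linear interpolation, choose $\ell\in\Lb$ that agrees with $\bar f$ at $\rho_1-$ and $\rho_1$ on $I_1$, and with $\bar g$ at $\rho_2-$ and $\rho_2$ on $I_2\setminus M$. Then reset $\ell_T=W$. By the hypotheses, $\ell\le\bar f$ at $\rho_1-,\rho_1$ and $\ell\ge\bar g$ at $\rho_2-,\rho_2$. Take
\[
f'=\bar f+k\big((\ell-\bar f)^+,\rho_1\big),\qquad g'=\bar g-k\big((\bar g-\ell)^+,\rho_2\big),\qquad h'=\ell.\qedhere
\]
\end{proof}

We call $w_1,w_2$ \emph{weights} for $(\rho_1,\rho_2)$ if there are continuity times $s_2<s_1$ with $s_1<\rho_1\wedge\rho_2$, and $\eps>0$, such that $w_i$ is $\cF^i_{s_i}$-measurable with values in $[\eps,1]$.

\begin{corollary}\label{cor:reduce}
Let $w_1,w_2$ be weights for $(\rho_1,\rho_2)$, and let $\Gamma'$ be obtained from $w_1w_2\Gamma$ by Lemma \ref{lem:realise}. If $\Gamma'$ has a gap on $(\{\rho_1\},\{\rho_2\})$, then some game equivalent to $\Gamma$ has no value.
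\end{corollary}
\begin{proof}
The game $\Gamma''=\Gamma'/(w_1w_2)$ is equivalent to $\Gamma$, because $w_1w_2$ is measurable for both $\cG_{\rho_1-}$ and $\cG_{\rho_2-}$. The times $s_1,s_2$ remain continuity times. By Lemma \ref{lem:weight} at $s_1$, there is a continuous $c$ such that $w_2\Gamma''+c=w_2(\Gamma''+c/w_2)$ has a gap. By the same lemma for player 2 at $s_2$, there is a continuous $c'$ such that $\Gamma''+c/w_2+c'$ has a gap. Now apply Lemma \ref{lem:penal}.
\end{proof}

\subsection{A model game}\label{sec:model}
Both counterexamples to the existence of a value use the following construction. Its data are constants $x,y\in(0,1]$ and integrable random variables $\phi,\gamma,b,W$ such that:
\begin{itemize}
\item $\phi=0$ off $I_1$, $\gamma=0$ off $I_2$, $\E[\phi|\cG_{\rho_1-}]=\alpha$ and $\E[\gamma|\cG_{\rho_2-}]=\beta$;
\item $b\ge0$, $b=0$ off $M$, and $e:=(b+\phi-\gamma)\one_M\ge0$;
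\item $W=0$ off $M\cup(I_2\setminus I_1)$;
\item either $x=1$ and $W=0$, or $\rho_1\ne T$ and $\rho_2\ne T$ almost surely.
\end{itemize}
We apply Lemma \ref{lem:realise} with
\[
F=-y\gamma\one_{\{\rho_1<\rho_2\}},\qquad G=-x\phi\one_{\{\rho_2<\rho_1\}}-e.
\]
Its hypotheses hold, and $f'_{\rho_1-}-g'_{\rho_1-}=b$ on $M$. In the resulting game consider
\[
\mu=x\one_{I_1}\delta_{\rho_1-}+(1-x\one_{I_1})\delta_T,\qquad\nu=y\one_{I_2}\delta_{\rho_2-}+(1-y\one_{I_2})\delta_T .
\]
Evaluating the payoffs separately on $\{\rho_1<\rho_2\}$, on $M$ and on $\{\rho_2<\rho_1\}$, we find that on $I_1$
\begin{equation}\label{eq:model1}
\begin{aligned}
\cP^1(\rho_1,\nu)-\cP^1(\rho_1-,\nu)&=D_1:=\phi\,(1-y\one_{\{\rho_2\le\rho_1\}})-yb,\\
\cP^1(T,\nu)-\cP^1(\rho_1,\nu)&=(1-y)W\one_M,
\end{aligned}
\end{equation}
and on $I_2$
\begin{equation}\label{eq:model2}
\begin{aligned}
\cP^2(\mu,\rho_2-)-\cP^2(\mu,\rho_2)&=D_2:=-\gamma\,(1-x\one_{\{\rho_1\le\rho_2\}})-xb,\\
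\cP^2(\mu,T)-\cP^2(\mu,\rho_2)&=(1-x)(W+e)\one_M+W\one_{I_1^c}.
\end{aligned}
\end{equation}
Apart from $T$, the only tie between $\mu$ and $\nu$ is at $\rho_1-$ on $M$. Hence
\begin{equation}\label{eq:model3}
N^1(\mu,\nu)-N^2(\mu,\nu)=xy\,\E[b].
\end{equation}
Recall that a relaxed strategy of player $i$ gives an $\cH^i$-measurable mass to $\rho_i-$ and an $\cF^i_{\rho_i}$-measurable mass to $\rho_i$.

In the next two subsections we repeatedly replace $\rho_1$ and $\rho_2$ by restrictions. The symbols $I_i$, $M$ and $\cH^i$ always refer to the current pair. The strategies $\mu'$ and $\nu'$ range over $\cR^1(\{\rho_1\})$ and $\cR^2(\{\rho_2\})$.

\subsection{A game without a value when (C2) fails}\label{sec:C2}
By symmetry we may assume that there are critical times for which $\PP(\{\beta<0\}\setminus M\,|\,\cH^2)>0$ on a part of $M$ of positive probability.

\emph{Step 1: choice of weights.} We have
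\[
I_2\setminus M=\bigcup_{q\in\mathbb Q_+}\{q<\rho_2\le T\}\cap\big(\{\rho_1\le q\}\cup\{\rho_2<\rho_1\}\big).
\]
So, after restricting $\rho_1$ to $\{\rho_1>q\}$ for a suitable $q$, the event
\[
E=M\cap\big\{\PP(\beta<0,\ \rho_2<\rho_1\,|\,\cH^2)>0\big\}
\]
has positive probability. Lemma \ref{lem:witness}, applied to $\rho_1$, $\Delta f_{\rho_1}$ and $E$, provides a continuity time $s_2$ and an $\cF^2_{s_2}$-measurable $w_2\in[\eps,1]$. Restrict $\rho_1$ to $\{\rho_1>s_2\}\cap\{\E[w_2\Delta f_{\rho_1}|\cH^1]>0\}$. This can only enlarge $\{\rho_2<\rho_1\}$, so the new event $E$ still has positive probability.

Next apply Lemma \ref{lem:witness} to $\rho_2$, $Y=-\Delta g_{\rho_2}\one_{\{\rho_2<\rho_1\}}$, $E$ and $r=s_2$. We obtain $s_1>s_2$ and $B\in\cF^1_{s_1}$. As $Y=0$ on $\{\rho_1\le s_1<\rho_2\}$, we may assume $B\subset\{\rho_1>s_1\}$. Restricting $\rho_1$ to $\{\rho_1>s_1\}$ then leaves $\one_BY$ unchanged. With the updated $Y$, let $w_1=\one_B\vee\eps$ for a small $\eps$, and restrict $\rho_2$ to
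\[
\{\rho_2>s_1\}\cap\{\E[w_1Y|\cH^2]>0\}\cap\{\PP(M|\cH^2)>0\}.
\]
We still have $\PP(M)>0$, and $w_1,w_2$ are weights for $(\rho_1,\rho_2)$.

For the rest of this subsection $(f,g,h)$ denotes the game $w_1w_2\Gamma$. Put $\phi=\Delta f_{\rho_1}$ and $\gamma=\Delta g_{\rho_2}$. Since $w_i$ is positive and $\cH^i$-measurable,
\[
\kappa:=\E[\phi|\cH^1]>0\text{ on }I_1,\qquad\eta:=-\E[\gamma\one_{\{\rho_2<\rho_1\}}]>0,\qquad\PP(M|\cH^2)>0\text{ on }I_2 .
\]

\emph{Step 2: the gap.} Use the model game with $x=1$, $W=0$ and the integrable variable
\[
b=\one_M\Big(|\phi|+|\gamma|+\frac{\E[\,|\gamma|\,|\,\cH^2]}{\PP(M|\cH^2)}\Big).
\]
By \eqref{eq:model2}, the actions $\rho_2$ and $T$ give the same payoff against $\mu$, and $\E[D_2|\cH^2]\le0$. Together with \eqref{eq:model3} this yields
\[
\sup_{\nu'}N^2(\mu,\nu')=N^2(\mu,\delta_T),\qquad N^1(\mu,\nu)=N^2(\mu,\delta_T)+y\,\E[D_2+b]=N^2(\mu,\delta_T)+y\eta .
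\]
By \eqref{eq:model1}, the actions $\rho_1$ and $T$ give the same payoff against $\nu$. Moreover $\E[D_1|\cH^1]\ge\kappa-yZ$, where $Z=\E[\,|\phi|+b\,|\,\cH^1]$ vanishes off $I_1$. Hence $\inf_{\mu'}N^1(\mu',\nu)\ge N^1(\mu,\nu)-\E[(yZ-\kappa)^+]$, and so
\[
\inf_{\mu'}N^1(\mu',\nu)-\sup_{\nu'}N^2(\mu,\nu')\ge y\Big(\eta-\E\big[(Z-\kappa/y)^+\big]\Big).
\]
None of $\eta$, $Z$, $\kappa$ depends on $y$. By dominated convergence the right-hand side is positive for small $y$. Corollary \ref{cor:reduce} now gives a game equivalent to $\Gamma$ with no value.

\subsection{A game without a value when (C1) fails}
In view of Section \ref{sec:C2}, we may assume that (C2) holds for all critical pairs, so that Lemma \ref{lem:trace} is available. By symmetry, let $\rho_1,\rho_2$ be critical with $M\notin\cK:=\cF^2_{\rho_2}$. We shall use the uncertainty that player 2 still has at time $\rho_2$ to make both players indifferent between stopping early and waiting until $T$.

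\emph{Step 1: choice of weights.} As $M\notin\cK$, we have $\PP(M^c|\cK)>0$ on a part of $M$ of positive probability. This part lies in $\{\rho_2<T\}$, because $\cF^2_T=\cF$. The event $\{\rho_2<T\}\setminus M$ is the union of the events $\{\rho_2\in Q,\ \rho_1\notin Q\}$ over intervals $Q\subset(0,T)$ with rational ends. So for one such $Q$ the event
\[
R=\{\rho_2\in Q\}\cap\{\PP(\rho_1\notin Q\,|\,\cK)>0\}
\]
satisfies $\PP(M\cap R)>0$. Restrict each $\rho_i$ to $\{\rho_i\in Q\}$. Then $\rho_i\ne T$ and
\begin{equation}\label{eq:R}
R\in\cK,\qquad R\subset I_2,\qquad\PP(I_1^c|\cK)>0\text{ on }R,\qquad\PP(M\cap R)>0 .
\end{equation}
Under further restrictions we replace $R$ by $R\cap I_2$. The first three properties are then preserved automatically, and each restriction below is chosen to preserve the fourth.

Apply Lemma \ref{lem:witness} with $E=M\cap R$, first to $\rho_1$ and $\Delta f_{\rho_1}$, which gives $s_2$ and $w_2$. After the corresponding restriction, apply it to $\rho_2$ and $-\Delta g_{\rho_2}$ with $r=s_2$, which gives $s_1$ and $w_1$. Restricting both times once more, we obtain weights with $\E[w_2\Delta f_{\rho_1}|\cH^1]>0$ on $I_1$ and $\E[w_1\Delta g_{\rho_2}|\cH^2]<0$ on $I_2$.

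From now on $f,g,\alpha,\beta$ refer to $w_1w_2\Gamma$. Put $Z=1+2\sup_t|f_t|+2\sup_t|g_t|$. For a sufficiently small $x\in(0,1)$ we can restrict again so that
\begin{equation}\label{eq:margin}
\E[\Delta f_{\rho_1}|\cH^1]\ge2x\,\E[Z|\cH^1]\text{ on }I_1,\qquad-\E[\Delta g_{\rho_2}|\cH^2]\ge2x\,\E[Z|\cH^2]\text{ on }I_2 .
\end{equation}
Let $p=\PP(R\,|\,\cG_{\rho_2-})$. By Lemma \ref{lem:trace}, $M\cap\{p>0\}=M\cap A$ for some $A\in\cH^2$. Restrict $\rho_2$ to $A$, and then each $\rho_i$ to $\{\PP(M|\cH^i)>0\}$. This does not change $M\cap R$. Now $p>0$ on $M$ and $\PP(M|\cH^i)>0$ on $I_i$. Consequently $\PP(R|\cH^2)>0$ on $I_2$.

\emph{Step 2: the data of the model game.} Let $\lambda=\one_{M\cap R}/p$, so that $\E[\lambda|\cG_{\rho_i-}]=\one_M$ for $i=1,2$. Take $y=x$ and
\[
\phi=\lambda\alpha+\one_{M^c}\Delta f_{\rho_1},\qquad\gamma=\lambda\beta+\one_{M^c}\Delta g_{\rho_2},\qquad b=\lambda(1+|\alpha|+|\beta|).
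\]
These satisfy the requirements of Section \ref{sec:model}, and $e=0$ off $M\cap R$. We have $\E[\,|\phi|+b\,|\,\cH^1]\le2\E[Z|\cH^1]$ and $\E[\,|\gamma|+b\,|\,\cH^2]\le2\E[Z|\cH^2]$. So \eqref{eq:margin} gives
\[
\kappa_i:=\E[D_i|\cH^i]\ge0,\qquad i=1,2 .
\]
The variables $D_i$ do not involve $W$. We define $W$ first on $M$ and then on $R\setminus I_1$:
\begin{align*}
W&=-\frac{\kappa_1\lambda}{(1-x)\PP(M|\cH^1)}&&\text{on }M,\\
W&=\frac1{\PP(I_1^c|\cK)}\Big(\frac{\kappa_2}{\PP(R|\cH^2)}-(1-x)\,\E[(W+e)\one_M|\cK]\Big)&&\text{on }R\setminus I_1 .
\end{align*}
Elsewhere $W=0$. The denominators are positive by Step 1, and conditioning shows that $W\in L^1$.

\emph{Step 3: the gap.} By \eqref{eq:model1}, on $I_1$ we have
\[
\cP^1(T,\nu)\le\cP^1(\rho_1,\nu),\qquad\E\big[\cP^1(T,\nu)-\cP^1(\rho_1-,\nu)\,\big|\,\cH^1\big]=-\kappa_1+\kappa_1=0 .
\]
Hence $\inf_{\mu'}N^1(\mu',\nu)=N^1(\delta_T,\nu)=N^1(\mu,\nu)$. Since $W$ and $e$ vanish off $R\in\cK$, \eqref{eq:model2} gives on $I_2$
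\begin{align*}
\E\big[\cP^2(\mu,T)-\cP^2(\mu,\rho_2)\,\big|\,\cK\big]&=\frac{\kappa_2\one_R}{\PP(R|\cH^2)}\ge0,\\
\E\big[\cP^2(\mu,T)-\cP^2(\mu,\rho_2-)\,\big|\,\cH^2\big]&=\kappa_2-\kappa_2=0 .
\end{align*}
Hence $\sup_{\nu'}N^2(\mu,\nu')=N^2(\mu,\delta_T)=N^2(\mu,\nu)$. By \eqref{eq:model3}, the right-hand side of \eqref{eq:gap} exceeds the left-hand side by $x^2\E[b]\ge x^2\PP(M)>0$. Corollary \ref{cor:reduce} applies, and the proof of Theorem \ref{thm:value} is complete.\qed

\subsection{A game without an optimal strategy}
It remains to prove necessity in Theorem \ref{thm:optimal}. By symmetry, let $\rho$ be a non-trivial critical time of player 1. By Lemma \ref{lem:witness} and a restriction, we may assume that there are a continuity time $s<\rho$ and $B\in\cF^2_s$ with
\[
\kappa:=\E[\one_B\Delta f_\rho|\cF^1_{\rho-}]>0\quad\text{on }I=\{\rho\le T\},\qquad\PP(I)>0 .
\]
In particular, $\PP(B\cap I)>0$. Put $\ell=\Delta f_\rho\one_{[\rho,T]}$, and let $f_{\rho-}=0$ off $I$. Define $h'=\ell$ and
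\begin{align*}
f'_t&=f_t-f_{\rho-}+k_t\big(|f-f_{\rho-}-\ell|,\rho\big)+\big(|t-\rho|\wedge1\big),\\
g'_t&=g_t-g_s-k_t\big(|g-g_s-\ell|,s\big).
\end{align*}
This is an equivalent game. It satisfies $f'\ge\ell\ge g'$, $f'_t>\ell_t$ for $t<\rho$, $f'_{\rho-}=0$ on $I$, and $g'_s=0$. The relaxed strategy $\mu=\one_I\delta_{\rho-}+\one_{I^c}\delta_T$ has $U(\mu)\le0$, so $V_*\le0$ by Proposition \ref{prop:dual}.

Let $\zeta=\one_{B^c}\delta_s+\one_B\delta_T\in\cA^2$. For $t\in[0,T]$ we have $\cP(t,\zeta)\ge\one_B\ell_t$, with strict inequality on $B\cap I$ when $t<\rho$. Thus, for every $\xi\in\cA^1$,
\[
N(\xi,\zeta)\ge\E\Big[\one_B\int\ell\,d\xi\Big]=\E\big[\one_I\,\kappa\,(1-\xi_{\rho-})\big]\ge0 .
\]
The last inequality is strict unless $\xi_{\rho-}=1$ on $I$, and in that case the first one is strict. So $N(\xi,\zeta)>0\ge V_*$ for all $\xi\in\cA^1$, and player 1 has no optimal strategy. This completes the proof of Theorem \ref{thm:optimal}.\qed

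\begin{thebibliography}{99}

\bibitem{B78} J.-M. Bismut. R\'egularit\'e et continuit\'e des processus. \emph{Z. Wahrsch. Verw. Gebiete}, 44:261--268, 1978.

\bibitem{B79} J.-M. Bismut. Temps d'arr\^et optimal, quasi-temps d'arr\^et et retournement du temps. \emph{Ann. Probab.}, 7:933--964, 1979.

\bibitem{DEG} T. De Angelis, E. Ekstr\"om and K. Glover. Dynkin games with incomplete and asymmetric information. \emph{Math. Oper. Res.}, 47:560--586, 2022.

\bibitem{DHP} T. De Angelis, D. Hobson and J. Palczewski. Perfect Bayesian equilibrium in a zero-sum stopping game with asymmetric foresight. arXiv:2611.37163, 2026.

\bibitem{DMP} T. De Angelis, N. Merkulov and J. Palczewski. On the value of non-Markovian Dynkin games with partial and asymmetric information. \emph{Ann. Appl. Probab.}, 32:1774--1813, 2022. arXiv:2007.10643.

\bibitem{DPS} T. De Angelis, J. Palczewski and J. Smith. Martingale theory for Dynkin games with asymmetric information. arXiv:2510.15616, 2025.

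\bibitem{DM} C. Dellacherie and P.-A. Meyer. \emph{Probabilities and Potential}, Chapters I--IV and V--VIII. North-Holland, 1978 and 1982.

\bibitem{DeM} B. De Meyer. Repeated games, duality and the central limit theorem. \emph{Math. Oper. Res.}, 21:237--251, 1996.

\bibitem{GG} F. Gensbittel and C. Gr\"un. Zero-sum stopping games with asymmetric information. \emph{Math. Oper. Res.}, 44:277--302, 2019.

\bibitem{Grun} C. Gr\"un. On Dynkin games with incomplete information. \emph{SIAM J. Control Optim.}, 51:4039--4065, 2013.

\bibitem{LS} R. Laraki and E. Solan. The value of zero-sum stopping games in continuous time. \emph{SIAM J. Control Optim.}, 43:1913--1922, 2005.

\bibitem{LM} J.-P. Lepeltier and M. A. Maingueneau. Le jeu de Dynkin en th\'eorie g\'en\'erale sans l'hypoth\`ese de Mokobodski. \emph{Stochastics}, 13:25--44, 1984.

\bibitem{PP} T. Pennanen and A.-P. Perkki\"o. Optimal stopping without Snell envelopes. arXiv:1812.04112, 2018.

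\bibitem{TV} N. Touzi and N. Vieille. Continuous-time Dynkin games with mixed strategies. \emph{SIAM J. Control Optim.}, 41:1073--1088, 2002.

\end{thebibliography}

\end{document}
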